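\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\def\P{\mathbb{P}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\K{\mathbb{K}}
\def\N{\mathsf{N}}
\def\cO{\mathcal{O}}
\def\cH{\mathcal{H}}
\def\cP{\mathcal{P}}
\def\cV{\mathcal{V}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\cZ{\mathcal{Z}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\ev}{\mathrm{ev}}

\begin{document}

\title[Counting curves of any genus]{Counting curves of any genus in projective spaces of large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the smooth curves of degree $d\ge g+r$ and genus $g$ in $\P^r$ meeting general linear spaces, whenever the number of linear spaces is at most $d-g+4$. In particular, for every genus and throughout the range $2(d+g)<3r$, we determine the number of solutions to the interpolation problem. The counts are first expressed, by Goppa duality, as integrals on a bundle of Severi varieties over a Grassmannian. We then show that the class of such a bundle is a sum over Mikhalkin's lattice paths. For linearly normal curves of fixed genus, the counts have a rational generating function in $r$.
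\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Curve-counting with incidence conditions}

We work over $\C$. Fix integers $r\ge3$, $g\ge0$ and $d\ge g+r$. Let $\cH$ be the open subset of the Hilbert scheme parametrizing smooth, connected curves $C\subset\P^r$ of degree $d$ and genus $g$ with $H^1(C,\cO_C(1))=0$. It is smooth and irreducible of dimension $(r+1)d+(r-3)(1-g)$.

Let $\Lambda_1,\ldots,\Lambda_n\subset\P^r$ be general linear spaces of dimensions $a_1,\ldots,a_n\le r-1$. Meeting $\Lambda_i$ imposes $r-1-a_i$ conditions on a curve, so we assume that
\begin{equation}\label{dim}
\sum_{i=1}^n(r-1-a_i)=(r+1)d+(r-3)(1-g).
\end{equation}
The \textbf{incidence count} $\N_{d,g,r}(a_1,\ldots,a_n)$ is the number of tuples $(C,p_1,\ldots,p_n)$ with $C\in\cH$ and $p_i\in C\cap\Lambda_i$. By Kleiman's transversality theorem, these tuples form a finite, reduced scheme.

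A dimension count shows that a solution meets each $\Lambda_i$ of codimension at least 2 only once. Thus, if no $\Lambda_i$ is a hyperplane, the incidence count is the number of curves meeting all of the $\Lambda_i$. Adding a hyperplane to the list multiplies the count by $d$.

The \textbf{interpolation problem} is the case in which all of the $\Lambda_i$, with at most one exception, are points. One can ask two things about it.
\begin{enumerate}
\item Is there a solution?
\item How many solutions are there?
\end{enumerate}
The first question is now well understood. This paper is about the second.

\subsection{Earlier results}

For point conditions, existence is settled by the following theorem.

\begin{theorem}\cite{ALY}
Unless $(d,g,r)$ is $(5,2,3)$ or $(7,2,5)$, a curve of $\cH$ passes through $n$ general points if and only if $(r-1)n\le\dim\cH$.
\end{theorem}

This was extended to all Brill--Noether curves by Larson and Vogt \cite{LV}. The proofs study normal bundles, and do not give the number of curves.

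Incidence counts are determined by recursions in genus 0, due to Kontsevich and Manin \cite{KM}, and in genus 1, due to Vakil \cite{Vak}. Their analogues in $\P^2$, the Severi degrees, are known in every genus by work of Caporaso--Harris \cite{CH} and Mikhalkin \cite{Mik}. In higher genus and dimension, the space of stable maps has many components of excess dimension, and Gromov--Witten invariants are in general not incidence counts. The main component has a modular desingularization in genus 2 \cite{BC}, and reduced invariants have been defined in every genus \cite{CMMP}. However, we know of no formula or recursion for incidence counts in arbitrary genus.

There is one classical tool which applies in every genus. Goppa duality identifies the Gale transform of a set of points on a linearly normal curve with the same points under a residual linear system, see \cite{EP}. In this way, the unique plane cubic through 9 general points gives a unique elliptic sextic through 9 general points of $\P^5$ \cite{Dol}. The same argument shows that the number of curves of genus $g$ and degree $5g+1$ through $4g+5$ general points of $\P^{4g+1}$ is a Severi degree. This gives one count in each genus. The Gale transform has also been applied to interpolation for surfaces \cite{LP,DP}.

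\subsection{New results}

We compute every incidence count involving at most $d-g+4$ linear spaces. After adding hyperplanes, we may and will assume that
\begin{equation}\label{n}
n=d-g+4.
\end{equation}
Then, \eqref{dim} becomes
\begin{equation}\label{suma}
a_1+\cdots+a_n=3r-1-2d-2g.
\end{equation}
Such problems exist exactly when $2(d+g)<3r$. In this range, the right hand side of \eqref{suma} is at most $r-1$, and taking $a_1=\cdots=a_{n-1}=0$ gives the interpolation problem. Moreover, $d\ge5g+1$, so $\cH$ consists of \emph{all} smooth, connected curves of degree $d$ and genus $g$.

Problems with more than $d-g+4$ linear spaces are left open. For these, our method leads to curves in $\P^k$ with $k\ge3$ in place of plane curves.

\subsubsection{Reduction to plane curves}

For $0\le g\le\binom{e-1}{2}$, let $V_{e,g}$ be the \textbf{Severi variety}, that is, the closure of the locus of integral curves of geometric genus $g$ in the space of plane curves of degree $e$. It is irreducible of dimension
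$$\ell=3e+g-1,$$
and its general member is nodal \cite{Har}.

Let $A$ be a vector bundle of rank 3 on a smooth variety $S$, and let $x_1,x_2,x_3$ be the Chern roots of $A^\vee$. Our projective bundles parametrize lines. The Severi varieties of the planes $\P(A^\vee)$ form a subvariety
$$\cV\subset\P(\Sym^eA).$$
Write $\pi:\cV\to S$ for the projection and $H=c_1(\cO(1))$ for the relative hyperplane class.

For the incidence problem, we take $e=g+2$, so that $\ell=4g+5$, and set
$$b=\sum_{i=1}^n(a_i+1)-(r+1)=2r+2-d-3g.$$
We have $b\ge3$, because $n\ge r+4$. In terms of Schur polynomials in $x_1,x_2,x_3$, define
$$\Theta_0=H,\qquad \Theta_a=s_{a,a}\,H-(g+2)\,s_{a,a,1}\quad\text{for }a\ge1.$$

\begin{proposition}[Integral formula]\label{integral}
Assume \eqref{dim} and \eqref{n}. Let $\cV$ be the bundle of Severi varieties $V_{g+2,g}$ attached to the tautological subbundle $A$ on $\Gr(3,b)$. Then,
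$$\N_{d,g,r}(a_1,\ldots,a_n)=\int_{\cV}\Theta_{a_1}\cdots\Theta_{a_n}.$$
\end{proposition}

\subsubsection{The class of the Severi variety}

To evaluate this integral, we need the class of $\cV$, and not only the degree of its fibers. The formulas of Kleiman and Piene \cite{KP} give this class for up to 8 nodes, when the degree is large enough. Our curves have $\binom g2$ nodes and degree only $g+2$, so a different method is needed.

Monomials of degree $e$ correspond to the lattice points $m=(m_1,m_2,m_3)$ of a triangle $\Delta$. Order them first by $m_3$ and then by $m_2$. A \textbf{lattice path} of length $\ell$ is a sequence
$$(e,0,0)=\gamma(0)<\gamma(1)<\cdots<\gamma(\ell)=(0,0,e).$$
Mikhalkin attaches to it a non-negative integer $\mu(\gamma)$, by a combinatorial rule recalled in \S\ref{paths}. We use the version for irreducible curves, so that $\deg V_{e,g}=\sum_\gamma\mu(\gamma)$.

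Put $w_m=m_1x_1+m_2x_2+m_3x_3$. For a polynomial $f$ in $H$ with coefficients in $\Q[x_1,x_2,x_3]$, let $f[\gamma]$ be the result of the substitution
$$H^k\mapsto h_{k-\ell}\left(w_{\gamma(0)},\ldots,w_{\gamma(\ell)}\right).$$
Here, $h_j$ is the complete homogeneous symmetric polynomial, and is zero for $j<0$. In other words, $f[\gamma]$ is the divided difference of $f$ at $w_{\gamma(0)},\ldots,w_{\gamma(\ell)}$.

\begin{theorem}\label{severi}
For all $e,g,A$ as above and all $k\ge0$, we have
$$\pi_*\left(H^k\cap[\cV]\right)=\sum_\gamma\mu(\gamma)\,H^k[\gamma],$$
where the sum is over lattice paths of length $\ell$. The right hand side is a symmetric polynomial in $x_1,x_2,x_3$.
\end{theorem}

Combining the two statements gives our main result.

\begin{theorem}\label{main}
Assume \eqref{dim} and \eqref{n}. Then, $\N_{d,g,r}(a_1,\ldots,a_n)$ is the coefficient of $x_1^{b-1}x_2^{b-2}x_3^{b-3}$ in
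$$(x_1-x_2)(x_1-x_3)(x_2-x_3)\sum_\gamma\mu(\gamma)\cdot\left(\Theta_{a_1}\cdots\Theta_{a_n}\right)[\gamma],$$
where the sum is over lattice paths of length $4g+5$ in the triangle of degree $g+2$.
\end{theorem}

Note that the paths and their multiplicities depend only on $g$.

\subsubsection{Linearly normal curves}

Let $g\ge1$ and $r\ge4g+1$. Write $\N_{g,r}$ for the number of smooth curves of genus $g$ and degree $g+r$ in $\P^r$ which pass through $r+3$ general points and meet a general linear space of codimension $4g+1$. This is the analogue in higher genus of the unique rational normal curve through $r+3$ points. In this case, Theorem \ref{main} becomes a formula without signs.

\begin{theorem}[$d=g+r$ specialization]\label{linnormal}
For $g\ge1$, we have
$$\sum_{r\ge4g+1}\N_{g,r}\,t^{r-4g-1}=\sum_\gamma\mu(\gamma)\prod_{k=0}^{4g+4}\frac{1}{1-\gamma(k)_3\,t},$$
with $\gamma$ as in Theorem \ref{main}. In particular, there is a rational number $c_g>0$ such that $\N_{g,r}\sim c_g\,r\,(g+1)^r$ as $r\to\infty$.
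\end{theorem}

The first values of $\N_{g,r}$ are below, see \S\ref{examples}. The first column consists of the Severi degrees mentioned earlier.
$$
\begin{array}{c|rrrr}
 & r=4g+1 & r=4g+2 & r=4g+3 & r=4g+4\\ \hline
g=1 & 1 & 7 & 30 & 102\\
g=2 & 27 & 396 & 3339 & 21294\\
g=3 & 7915 & 197875 & 2752740 & 28191980
\end{array}
$$

\section{The integral formula}

In this section, we prove Proposition \ref{integral}. We construct two incidence varieties over the same parameter space, whose degrees are the two sides of the formula, and show that they are birational. Throughout, we assume \eqref{dim} and \eqref{n}.

\subsection{Curves in $\P^r$}

Set $W=\C^{r+1}$, $B=\C^b$, $E_i=\C^{a_i+1}$ and $E=E_1\oplus\cdots\oplus E_n$. Let $\cP$ be the variety of exact sequences
$$0\to B\xrightarrow{\beta}E\xrightarrow{\phi}W\to0.$$
It is a principal $GL(B)$-bundle over the space of surjections $\phi$, and a principal $GL(W)$-bundle over the space of injections $\beta$. Write $\beta_i:B\to E_i$ and $\phi_i:E_i\to W$ for the components. At a general point of $\cP$, the spaces $\Lambda_i=\P(\phi_i(E_i))$ are general in $\P^r=\P(W)$.

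Let $\cX$ be the variety of tuples $(C,p_1,\ldots,p_n,\beta,\phi)$, where $C\in\cH$, $(\beta,\phi)\in\cP$, each $\phi_i$ is injective, and $p_i\in C\cap\P(\phi_i(E_i))$. We will see in Lemma \ref{nonempty} that $\cX$ is non-empty.

\begin{lemma}\label{X}
$\cX$ is irreducible of dimension $\dim\cP$, and the general fiber of $\cX\to\cP$ consists of $\N_{d,g,r}(a_1,\ldots,a_n)$ points.
\end{lemma}

\begin{proof}
The tuples $(C,p_1,\ldots,p_n)$ form an irreducible variety of dimension $\dim\cH+n$. The injections $\phi_i$ whose image contains a given line form an irreducible variety of codimension $r-a_i$, which varies with the line in a locally trivial family. Surjectivity of $\phi$ is an open condition, and $\beta$ is then chosen in a $GL(B)$-torsor. This gives irreducibility, and the dimension follows from \eqref{dim}. The last statement is the definition of the incidence count.
\end{proof}

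\subsection{Plane curves}

Let $A\subset B\otimes\cO$ be the tautological subbundle on $\Gr(3,B)$. A point $z\in\P(A^\vee)$ corresponds to a 2-dimensional subspace $U_z\subset A$, so on $\P(A^\vee)$ we have a sequence
\begin{equation}\label{taut}
0\to U\to A\to\cO(1)\to0.
\end{equation}
Write $\zeta$ for the first Chern class of the quotient. The universal plane curve is a divisor of class $H+(g+2)\zeta$ in $\cV\times_{\Gr(3,B)}\P(A^\vee)$, and is flat over $\cV$.

Let $Y$ be its $n$-th fiber power over $\cV$. A point of $Y$ is a tuple $(A,\Gamma,z_1,\ldots,z_n)$, where $\Gamma\subset\P(A^\vee)$ is a member of the Severi variety and $z_i\in\Gamma$. As $Y\to\cV$ is flat with geometrically integral generic fiber, $Y$ is an integral projective variety. By \eqref{n} and \eqref{suma}, we have
\begin{equation}\label{dimY}
\dim Y=3(b-3)+(4g+5)+n=6r+6-2d-6g=2\sum_{i=1}^n(a_i+1).
\end{equation}
Let $\cY\subset Y\times\cP$ be the locus where $\beta_i(U_{z_i})=0$ for all $i$. It is non-empty by the construction of \S\ref{duality}.

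\begin{lemma}\label{Y}
$\cY$ is irreducible of dimension $\dim\cP$, and the general fiber of $\cY\to\cP$ consists of $\int_\cV\Theta_{a_1}\cdots\Theta_{a_n}$ points.
\end{lemma}

\begin{proof}
The bundle $\bigoplus_iU_{z_i}^\vee\otimes E_i$ on $Y$ is generated by the space of sections $\mathrm{Hom}(B,E)$, and has rank $\dim Y$ by \eqref{dimY}. The zero locus of the universal section is therefore a vector bundle over $Y$, of total dimension $\dim\mathrm{Hom}(B,E)$. The variety $\cY$ is a principal $GL(W)$-bundle over an open subset of this locus, which proves the first statement.

By generic smoothness, the zero scheme of a general section is finite and reduced. Its degree is
$$\int_Y\prod_{i=1}^nc_2(U_{z_i}^\vee)^{a_i+1}.$$
It remains to show that $(H+(g+2)\zeta)\,c_2(U^\vee)^{a+1}$ pushes forward to $\Theta_a$ along $\P(A^\vee)$. The pushforward of $c_2(U^\vee)^{a+1}$ is
$$\sum_{j=1}^3\ \prod_{k\ne j}\frac{x_k^{a+1}}{x_k-x_j}=s_{a,a},$$
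by expansion of the bialternant formula. From \eqref{taut}, we have $\zeta\,c_2(U^\vee)=-x_1x_2x_3$. Hence, $\zeta\,c_2(U^\vee)^{a+1}$ pushes forward to $0$ if $a=0$, and to $-x_1x_2x_3\,s_{a-1,a-1}=-s_{a,a,1}$ if $a\ge1$.
\end{proof}

\subsection{Duality}\label{duality}

Given a point of $\cX$, put
$$L=\cO_C(1),\qquad D=p_1+\cdots+p_n,\qquad M=\omega_C(D)\otimes L^{-1}.$$
By \eqref{n}, the degree of $M$ is $g+2$. Let $\cX^\circ\subset\cX$ be the open subset where the $p_i$ are distinct, and where $M$ and all of the $M(-p_i)$ are non-special and globally generated.

\begin{lemma}\label{nonempty}
$\cX^\circ$ is non-empty.
\end{lemma}

\begin{proof}
Take distinct points $p_i$ on any smooth curve $C$ of genus $g$, and let $M$ be a general line bundle of degree $g+2$. A general line bundle of degree at least $g+1$ is non-special and globally generated, so the conditions on $M$ hold.

The bundle $L=\omega_C(D)\otimes M^{-1}$ has degree $d\ge2g+1$, so is very ample, and $h^0(L)=d-g+1\ge r+1\ge4$. Thus, $r+1$ general sections embed $C$ in $\P^r$. The $p_i$ span $\P^r$, because $H^0(L(-D))=H^1(M)^\vee=0$. Any choice of injections $\phi_i$ with $p_i\in\P(\phi_i(E_i))$ therefore gives a surjection $\phi$.
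\end{proof}

Fix a point of $\cX^\circ$. The residue at $p_i$ identifies $M|_{p_i}$ with $L^{-1}|_{p_i}$. By Serre duality, restriction of $M$ to $D$ gives the exact sequence underlying Goppa duality,
\begin{equation}\label{goppa}
0\to H^0(M)\to\bigoplus_{i=1}^nL^{-1}|_{p_i}\xrightarrow{\ev}H^0(L)^\vee\to0,
\end{equation}
where $\ev$ is dual to evaluation at the $p_i$.

Let $\rho:H^0(L)^\vee\to W$ be dual to the restriction of linear forms to $C$. On the $i$-th summand, $\rho\circ\ev$ is the inclusion of the line $L^{-1}|_{p_i}\subset W$ corresponding to $p_i$. This line lies in $\phi_i(E_i)$. Hence, there are unique injections $\iota_i:L^{-1}|_{p_i}\to E_i$ whose direct sum $\iota$ satisfies
\begin{equation}\label{square}
\phi\circ\iota=\rho\circ\ev.
\end{equation}
By \eqref{goppa}, the map $\iota$ takes $H^0(M)$ into $\ker\phi=\beta(B)$. We obtain a 3-dimensional subspace
$$A=\beta^{-1}\left(\iota(H^0(M))\right)\subset B,$$
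identified with $H^0(M)$. Under this identification, $\beta_i|_A$ is evaluation at $p_i$ followed by $\iota_i$.

Let $\Gamma$ be the image of the map $C\to\P(A^\vee)$ given by $M$, and let $z_i$ be the image of $p_i$. Since $M(-p_i)$ is globally generated, the scheme-theoretic fiber over $z_i$ is the reduced point $p_i$. Thus, $C\to\Gamma$ is birational, and $z_i$ is a smooth point of $\Gamma$. In particular, $\Gamma$ has degree $g+2$ and geometric genus $g$. Finally, $U_{z_i}=H^0(M(-p_i))$ is killed by $\beta_i$.

The construction works in families, because $h^0(M)$ is constant and the equation of $\Gamma$ spans the kernel of $\Sym^{g+2}A\to H^0(M^{g+2})$. It defines a morphism
$$\Psi:\cX^\circ\to\cY$$
over $\cP$.

\begin{lemma}\label{inj}
$\Psi$ is injective.
\end{lemma}

\begin{proof}
We recover a point of $\cX^\circ$ from its image. The curve $C$ is the normalization of $\Gamma$, the point $p_i$ is the preimage of $z_i$, and $M$ is the pullback of $\cO(1)$. This determines $L=\omega_C(D)\otimes M^{-1}$. The map $\iota_i$ is the one induced by $\beta_i$ on $A/U_{z_i}=M|_{p_i}$. As $\ev$ is surjective, \eqref{square} determines $\rho$, and hence the embedding of $C$ in $\P^r$.
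\end{proof}

\begin{proof}[Proof of Proposition \ref{integral}]
By Lemmas \ref{X}--\ref{inj}, $\Psi$ is an injective morphism between irreducible complex varieties of the same dimension, so it is birational. The complements of the open sets that it identifies have dimension less than $\dim\cP$, so they miss the general fibers over $\cP$. These fibers therefore have the same number of points, and we conclude by Lemmas \ref{X} and \ref{Y}.
\end{proof}

\section{The class of the Severi variety}

In this section, we prove Theorems \ref{severi} and \ref{main}. The degree $e$ is now arbitrary, and we write $V=V_{e,g}$. For a form $F$ of degree $e$, let $F_m$ be the coefficient of the monomial $m$.

We first express the class of $\cV$ through multiplicities obtained by cutting $V$ with coordinate hyperplanes. We then identify these multiplicities with those of lattice paths.

\subsection{Lattice paths}\label{paths}

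We recall Mikhalkin's rule \cite{Mik}. Let $\alpha_+$ and $\alpha_-$ be the two lattice paths which run along the boundary of $\Delta$ and visit every lattice point on their way. Given a path $\gamma$ and a sign, carry out the following procedure.

If $\gamma=\alpha_\pm$, the procedure succeeds. Otherwise, let $\gamma(k)$ be the first intermediate vertex at which the region between $\gamma$ and $\alpha_\pm$ has an angle smaller than $180^\circ$. If there is none, the procedure fails. If there is one, make one of the following moves, and repeat.
\begin{itemize}
\item Delete $\gamma(k)$, cutting off a triangle.
\item Replace $\gamma(k)$ by $\gamma(k-1)+\gamma(k+1)-\gamma(k)$, provided that this point lies in $\Delta$, cutting off a parallelogram.
\end{itemize}
A pair of successful runs, one for each sign, tiles $\Delta$. Its \emph{weight} is the product of the areas of the triangles, normalized so that a primitive triangle has area 1. It is \emph{irreducible} if all edges of the tiling are equivalent, under the equivalence relation generated by being sides of one triangle or opposite sides of one parallelogram.

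\begin{definition}
The multiplicity $\mu(\gamma)$ is the sum of the weights of the irreducible pairs of successful runs.
\end{definition}

Let $\K$ be the field of complex Puiseux series in $\tau$, with the non-archimedean absolute value for which $|\tau|=1/2$. Fix a sufficiently large integer $\kappa$, so that in particular our order on monomials is given by $m_2+\kappa m_3$. Fix complex numbers $c_{ki}$ which are algebraically independent over $\Q$. For positive integers $t_1,\ldots,t_\ell$, define
$$P_k=\left(c_{k1},\ c_{k2}\tau^{-t_k},\ c_{k3}\tau^{-\kappa t_k}\right)\in\K^3.$$
Note that
\begin{equation}\label{gap}
|P_k^{m'}|\le2^{-t_k}|P_k^m|\quad\text{whenever }m'<m.
\end{equation}
For a non-zero form $F$ over $\K$, we call $m$ \textbf{dominant at $P_k$} if $|F_mP_k^m|$ is maximal among the terms of $F(P_k)$.

Let $\Pi_k$ be the hyperplane of forms vanishing at $P_k$. The $P_k$ are generic over $\Q$, so $V_\K\cap\Pi_1\cap\cdots\cap\Pi_\ell$ is finite and reduced, and consists of integral nodal curves of genus $g$. We use the following form of the correspondence theorem. It is the content of the proofs of \cite[Theorems 1 and 2]{Mik}; see \cite{Shu} and \cite[Chapter 2]{IMS} for the version over $\K$.

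\begin{theorem}[Mikhalkin, Shustin]\label{corr}
Suppose that each $t_k$ is sufficiently large in terms of $t_1,\ldots,t_{k-1}$. Then, for every $F\in V_\K\cap\Pi_1\cap\cdots\cap\Pi_\ell$, there is a lattice path $\gamma$ of length $\ell$ such that, for each $k$, the monomials dominant at $P_k$ are $\gamma(k-1)$ and $\gamma(k)$. Each path $\gamma$ arises from exactly $\mu(\gamma)$ curves $F$.
\end{theorem}

\subsection{Coordinate hyperplane sections}

Let $Z$ be an irreducible closed subvariety of the space of plane curves of degree $e$. Let $\tp(Z)$ be the largest $m$ for which $F_m$ does not vanish identically on $Z$. If $\dim Z>0$, let $\partial Z$ be the divisor of $F_{\tp(Z)}$ on $Z$. It is a non-zero effective cycle, and each of its components has smaller top than $Z$.

\begin{definition}
Let $k=\dim Z$, and let $J=(j_0<\cdots<j_k)$ be a sequence of monomials. If $j_k\ne\tp(Z)$, set $\nu_J(Z)=0$. Otherwise, set
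$$\nu_J(Z)=\begin{cases}1&\text{if }k=0,\\ \nu_{(j_0,\ldots,j_{k-1})}(\partial Z)&\text{if }k>0,\end{cases}$$
where $\nu$ is extended linearly to cycles.
\end{definition}

This is the familiar recursion for a reverse lexicographic degeneration, and the next lemma is of a known type; compare \cite{KSZ,Knu}. We include its proof.

Suppose that $A=A_1\oplus A_2\oplus A_3$, with $c_1(A_i)=-x_i$. Then, $\Sym^eA$ is a sum of line bundles $A^m$ with $c_1(A^m)=-w_m$. If $Z$ is invariant under the diagonal torus of $GL_3$, it defines a locally trivial family $\cZ\subset\P(\Sym^eA)$ over $S$, whose projection we again call $\pi$.

\begin{lemma}\label{chains}
For $Z$ torus-invariant of dimension $k$ and any polynomial $f$, we have
$$\pi_*\left(f(H)\cap[\cZ]\right)=\sum_J\nu_J(Z)\,f[w_{j_0},\ldots,w_{j_k}],$$
where the brackets denote the divided difference.
\end{lemma}

\begin{proof}
Let $m=\tp(Z)$. If $k=0$, then $Z$ is a fixed point of the torus, so it is the monomial $m$. Thus, $\cZ=\P(A^m)$, on which $H=w_m$.

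Suppose that $k>0$. The coordinate $F_m$ is a section of $\cO(1)\otimes A^m$, so $(H-w_m)\cap[\cZ]$ is the family attached to $\partial Z$. The components of $\partial Z$ are invariant, because the torus is connected. Write
$$f(H)=f(w_m)+(H-w_m)f_1(H).$$
The first term contributes nothing, as $\pi_*[\cZ]=0$. We conclude by induction, using the identity $f_1[w_{j_0},\ldots,w_{j_{k-1}}]=f[w_{j_0},\ldots,w_{j_{k-1}},w_m]$.
\end{proof}

\subsection{Comparison of multiplicities}

\begin{proposition}\label{compare}
If $J$ is a lattice path of length $\ell$, then $\nu_J(V)=\mu(J)$. Otherwise, $\nu_J(V)=0$.
\end{proposition}

The idea is that, on any subvariety $Z$, the hyperplane $\Pi_k$ tends to $\{F_{\tp(Z)}=0\}$ as $t_k\to\infty$. Thus, the recursion defining $\nu_J$ can be read off from the curves through the $P_k$.

Let $\Sigma_\ell=\{V\}$, and let $\Sigma_{k-1}$ be the set of components of the cycles $\partial Z$ for $Z\in\Sigma_k$. Each $\Sigma_k$ is a finite set of $k$-dimensional varieties defined over $\overline\Q$.

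\begin{lemma}\label{labels}
Suppose that each $t_k$ is sufficiently large in terms of $t_1,\ldots,t_{k-1}$. Then, for all $k$ and all $Z\in\Sigma_k$, the intersection $Z_\K\cap\Pi_1\cap\cdots\cap\Pi_k$ is finite. The points of the intersection cycle, repeated according to multiplicity, can be labeled by sequences $J=(j_0<\cdots<j_k)$ in such a way that each $J$ is used $\nu_J(Z)$ times, and a point $F$ with label $J$ satisfies the following.
\begin{enumerate}
\item[(i)] $F_{j_k}\ne0$.
\item[(ii)] For $1\le i\le k$, every monomial $m$ dominant at $P_i$ satisfies $j_{i-1}\le m\le j_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We proceed by induction on $k$, the case $k=0$ being the definition of $\tp(Z)$. Fix $t_1,\ldots,t_{k-1}$ for which the statement holds for $\Sigma_{k-1}$. Since $\Sigma_k$ is finite, it suffices to treat one $Z\in\Sigma_k$. Let $j=\tp(Z)$.

By induction, $Z_\K\cap\Pi_1\cap\cdots\cap\Pi_{k-1}$ meets $\{F_j=0\}$ in a finite set. It therefore has pure dimension 1. Let $R$ be the corresponding intersection cycle. We have
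\begin{equation}\label{limit}
R\cdot\{F_j=0\}=(\partial Z)_\K\cdot\Pi_1\cdots\Pi_{k-1},
\end{equation}
and the points of the right hand side are already labeled.

On $Z_\K$, the hyperplane $\Pi_k$ has equation
$$F_j+\sum_{m<j}P_k^{m-j}F_m=0.$$
By \eqref{gap}, this linear form converges to $F_j$ as $t_k\to\infty$. Thus, for large $t_k$, it does not vanish on any component of $R$. By continuity of roots over the algebraically closed valued field $\K$, the cycle $R\cdot\Pi_k$ converges to \eqref{limit}. That is, the points of the two cycles can be matched, with multiplicity, so that each point $F$ of $R\cdot\Pi_k$ is as close as we wish to its partner $F^0$.

If $F^0$ has label $(j_0,\ldots,j_{k-1})$, give $F$ the label $(j_0,\ldots,j_{k-1},j)$. By the definition of $\nu$, each $J$ is used $\nu_J(Z)$ times. We check the two conditions.

If $F_j=0$, then $F$ is itself a point of \eqref{limit}. It is then defined over the algebraic closure of $\Q(\tau,c_{i1},c_{i2},c_{i3}:i<k)$. The point $P_k$ is generic over this field, which contradicts $F(P_k)=0$. This proves (i).

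For $i<k$, condition (ii) says that every term of $F(P_i)$ indexed outside the given interval is strictly smaller than the largest term indexed inside it. This is an open condition, and it holds for $F^0$, so it holds for $F$.

Finally, take $i=k$. The coefficients $F_m$ with $m>j$ vanish. By (i) for $F^0$, the ratios $|F_m/F_{j_{k-1}}|$ stay bounded as $t_k\to\infty$. Hence, by \eqref{gap}, no $m<j_{k-1}$ is dominant at $P_k$ once $t_k$ is large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{compare}]
Choose the $t_k$ successively so that both Theorem \ref{corr} and Lemma \ref{labels} apply. Let $F\in V_\K\cap\Pi_1\cap\cdots\cap\Pi_\ell$ have path $\gamma$ and label $J$. By (ii), we have
$$j_{k-1}\le\gamma(k-1)<\gamma(k)\le j_k\quad\text{for }k=1,\ldots,\ell.$$
Thus, $j_k=\gamma(k)$ for $0<k<\ell$. The same holds for $k=0$ and $k=\ell$, because $\gamma(0)$ and $\gamma(\ell)$ are the smallest and largest monomials. Therefore, the label of every $F$ is equal to its path. Counting the curves with a given label proves the claim.
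\end{proof}

\begin{proof}[Proof of Theorem \ref{severi}]
We may pull back to the space of decompositions of $A$ into three lines. This is an iterated affine bundle over the flag bundle of $A$, so pullback is injective on Chow groups. The formula now follows from Lemma \ref{chains} and Proposition \ref{compare}.

For the symmetry, take $A$ to be the tautological bundle on $\Gr(3,b')$, where $b'$ is large enough that the $x_i$ satisfy no relation in degree $k-\ell$. The left hand side is a class on the Grassmannian, and hence a symmetric polynomial in the $x_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{integral}, Theorem \ref{severi} and the projection formula, we have
$$\N_{d,g,r}(a_1,\ldots,a_n)=\int_{\Gr(3,b)}\sum_\gamma\mu(\gamma)\cdot(\Theta_{a_1}\cdots\Theta_{a_n})[\gamma].$$
The integral of a symmetric polynomial is the coefficient of $s_{b-3,b-3,b-3}$ in its Schur expansion. By the bialternant formula, this is the coefficient of $x_1^{b-1}x_2^{b-2}x_3^{b-3}$ in its product with the Vandermonde determinant.
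\end{proof}

\section{Specializations}

\subsection{Specialization to $d=g+r$}

\begin{proof}[Proof of Theorem \ref{linnormal}]
Here, $n=r+4$, $a_1=\cdots=a_{n-1}=0$, and $a_n=a:=r-4g-1$, so that $b=a+3$. On $\Gr(3,a+3)$, Pieri's rule gives $s_{a,a}s_1=s_{a,a,1}$ for $a\ge1$, while $s_1=0$ for $a=0$. In both cases,
$$\Theta_a=s_{a,a}\cdot\left(H-(g+2)s_1\right).$$
The class $s_{a,a}$ is that of the locus $\P^a$ of subspaces containing a fixed 2-dimensional subspace. On this locus, $A\cong\cO\oplus\cO\oplus\cO(-1)$, so we may take $(x_1,x_2,x_3)=(0,0,\xi)$, where $\xi$ is the hyperplane class. Then, $w_m=m_3\xi$ and $(g+2)s_1=w_{\gamma(4g+5)}$.

Multiplying a polynomial by $H-w_{\gamma(4g+5)}$ has the effect of removing the last argument of the divided difference. Hence, Proposition \ref{integral} and Theorem \ref{severi} give
$$\N_{g,r}=\sum_\gamma\mu(\gamma)\,h_{r-4g-1}\left(\gamma(0)_3,\ldots,\gamma(4g+4)_3\right),$$
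which is the stated formula.

For $k\le4g+4$, we have $\gamma(k)_3\le g+1$, with equality only for the monomials $m''=(1,0,g+1)$ and $m'=(0,1,g+1)$. As all terms are non-negative, the asymptotic statement follows once some path with $\mu(\gamma)>0$ contains both.

The cycle $\partial V$ is supported on the curves through $o=[0:0:1]$. Choose a component $Z$ containing a curve which is smooth at $o$. The stabilizer of $o$ is connected, so it preserves $Z$. Thus, $Z$ contains curves smooth at $o$ with any given tangent direction. It follows that $\tp(Z)=m'$, and that some component of $\partial Z$ has top $m''$. We conclude by Proposition \ref{compare}.
\end{proof}

\subsection{Examples in low genus}\label{examples}

A class on a projective bundle is determined by the pushforwards of its products with powers of $H$. Thus, Theorem \ref{severi} is equivalent to
\begin{equation}\label{class}
[\cV]=\sum_\gamma\mu(\gamma)\prod_{m\notin\gamma}(H-w_m).
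\end{equation}
For $e=g+2$, let $R_g(t)$ be the value of \eqref{class} at $H=1$ and $(x_1,x_2,x_3)=(0,0,t)$. Then, the series of Theorem \ref{linnormal} equals
$$\frac{R_g(t)}{\prod_{c=1}^{g+1}(1-ct)^{g+3-c}}.$$

When $g=1$, the Severi variety is the space of all cubics, so $R_1=1$. We find that the number of elliptic normal curves in $\P^r$ through $r+3$ general points and meeting a general linear space of codimension 5 is
$$\N_{1,r}=(r-7)2^{r-2}+\frac{r^2+r+4}{2}.$$

When $g=2$, the Severi variety is cut out by the discriminant of ternary quartics, an invariant of degree 27 and weight 36. Hence, $[\cV]=27H-36s_1$ and $R_2=27-36t$.

When $g=3$, we need the class of 3-nodal quintics, which is most quickly obtained from \cite{KP}. Let $v=H+5\zeta$, and let $k_1,k_2$ be the Chern classes of the relative cotangent bundle of $\P(A^\vee)$. Let $y_1,y_2,y_3$ be the pushforwards of $v^3+v^2k_1+vk_2$ multiplied by
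$$1,\qquad -7v-6k_1,\qquad 138v^2+256vk_1+120k_1^2,$$
respectively. Then, $[\cV]=(y_1^3+3y_1y_2+y_3)/6$, which gives
$$R_3=7915-39575t+61640t^2-30000t^3.$$
These three polynomials yield the table in the introduction.

Finally, consider the first curves which are not linearly normal. Take $r=4g+3$ and $d=g+r+1$, so that all of the $\Lambda_i$ are points and $b=4$. On $\Gr(3,4)=\P^3$, contraction gives an exact sequence
$$0\to\Sym^eA\to\Sym^eB\otimes\cO\to\Sym^{e-1}B\otimes\cO(1)\to0.$$
The total Segre class of $\Sym^eA$ is therefore $(1+s_1)^{\binom{e+2}{3}}$. For $g=0$, Proposition \ref{integral} recovers the classical count of $\binom43=4$ rational quartics through 8 general points of $\P^3$. For $g=1$, it gives $\binom{10}3=120$ elliptic curves of degree 9 through 12 general points of $\P^7$. For $g=2$, it gives
$$27\binom{20}{3}-36\binom{20}{2}=23940$$
curves of genus 2 and degree 14 through 16 general points of $\P^{11}$.

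\begin{thebibliography}{99}

\bibitem{ALY} A. Atanasov, E. Larson, and D. Yang, \emph{Interpolation for normal bundles of general curves}, Mem. Amer. Math. Soc. 257 (2019).

\bibitem{BC} L. Battistella and F. Carocci, \emph{A smooth compactification of the space of genus two curves in projective space: via logarithmic geometry and Gorenstein curves}, Geom. Topol. 27 (2023).

\bibitem{CH} L. Caporaso and J. Harris, \emph{Counting plane curves of any genus}, Invent. Math. 131 (1998).

\bibitem{CMMP} A. Cobos Rabano, E. Mann, C. Manolache, and R. Picciotto, \emph{Desingularizations of sheaves and higher genus reduced invariants}, preprint, 2023.

\bibitem{DP} A. Deopurkar and A. Patel, \emph{Counting 3-uple Veronese surfaces}, preprint, 2024.

\bibitem{Dol} I. Dolgachev, \emph{On certain families of elliptic curves in projective space}, Ann. Mat. Pura Appl. 183 (2004).

\bibitem{EP} D. Eisenbud and S. Popescu, \emph{The projective geometry of the Gale transform}, J. Algebra 230 (2000).

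\bibitem{Har} J. Harris, \emph{On the Severi problem}, Invent. Math. 84 (1986).

\bibitem{IMS} I. Itenberg, G. Mikhalkin, and E. Shustin, \emph{Tropical algebraic geometry}, Oberwolfach Seminars 35, Birkh\"auser, 2007.

\bibitem{KSZ} M. Kapranov, B. Sturmfels, and A. Zelevinsky, \emph{Chow polytopes and general resultants}, Duke Math. J. 67 (1992).

\bibitem{KP} S. Kleiman and R. Piene, \emph{Node polynomials for families: methods and applications}, Math. Nachr. 271 (2004).

\bibitem{Knu} A. Knutson, \emph{A compactly supported formula for equivariant localization and simplicial complexes of Bia{\l}ynicki-Birula decompositions}, Pure Appl. Math. Q. 6 (2010).

\bibitem{KM} M. Kontsevich and Yu. Manin, \emph{Gromov--Witten classes, quantum cohomology, and enumerative geometry}, Comm. Math. Phys. 164 (1994).

\bibitem{LP} A. Landesman and A. Patel, \emph{Interpolation problems: del Pezzo surfaces}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 19 (2019).

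\bibitem{LV} E. Larson and I. Vogt, \emph{Interpolation for Brill--Noether curves}, Forum Math. Pi 11 (2023).

\bibitem{Mik} G. Mikhalkin, \emph{Enumerative tropical algebraic geometry in $\mathbb{R}^2$}, J. Amer. Math. Soc. 18 (2005).

\bibitem{Shu} E. Shustin, \emph{A tropical approach to enumerative geometry}, St. Petersburg Math. J. 17 (2006).

\bibitem{Vak} R. Vakil, \emph{The enumerative geometry of rational and elliptic curves in projective space}, J. Reine Angew. Math. 529 (2000).

\end{thebibliography}

\end{document}
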